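\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bS{\mathbb{S}}
\def\cH{\mathcal{H}}
\def\M{\mathbf{M}}
\def\F{\mathbf{F}}
\def\spt{\operatorname{spt}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{On integrality of optimal flat norm decompositions\\ in every dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dimensions in which the flat norm of an integral current is always attained by an integral decomposition. We prove that this happens in codimension one in every Euclidean space. Ibrahim, Krishnamoorthy and Vixie had obtained this in the plane, and in higher dimensions under a conjecture on triangulations. We also show that integrality fails in codimension two, already for smooth knots in $\bR^3$, and that passing to a fixed multiple of the current does not restore it. Altogether, integrality holds for $d$-dimensional currents in $\bR^n$ exactly when $d\in\{0,n-1,n\}$.
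\end{abstract}

\section{Introduction}

We study the minimization problem which defines the flat norm with scale,
\begin{equation}\label{eq1}
 \F_\lambda(T)=\min\{\M(X)+\lambda\M(S):\ T=X+\partial S\}.
\end{equation}
Here $T$ is a given $d$-dimensional current in $\bR^n$, $\M$ is the mass and $\lambda>0$ is a parameter. The unknowns $X$ and $S$ are currents of dimensions $d$ and $d+1$ with real multiplicities. One may think of $X$ as a simplified version of the shape $T$, and of $S$ as the region swept out during the simplification.

Real multiplicities make \eqref{eq1} a convex problem, but they also allow minimizers which are fractional or diffuse. We ask whether for an integral current $T$ the minimum is always attained by a pair of integral currents.

When $T$ is a boundary of codimension one, Morgan and Vixie \cite{MV} identified \eqref{eq1} with the $L^1$ total variation model of Chan and Esedo\=glu \cite{CE}, whose minimizers can be split into their level sets. This identification needs a function whose gradient is $T$. Hence it is not available when $\partial T\neq0$.

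There is also a discrete theory. Dey, Hirani and Krishnamoorthy \cite{DHK} related integrality of optimal chains in a simplicial complex to total unimodularity of the boundary matrix, and they singled out M\"obius strips as an obstruction. A simplicial version of \eqref{eq1} was treated in this way in \cite{IKV1}. By passing to the limit from the discrete problem, Ibrahim, Krishnamoorthy and Vixie \cite{IKV2} proved integrality for all integral $1$-currents in the plane. For $(n-1)$-currents in $\bR^n$ with $n\ge3$ their result is conditional on a conjecture about simplicial refinements, see also \cite{V}.

Negative results come from the Plateau problem. Young \cite{Y}, Morgan \cite{Mo} and White \cite{W} found curves in $\bR^4$ such that a multiple of the curve can be filled with less than the corresponding multiple of the least area. This points to a failure of integrality in codimension three, cf.\ \cite{IKV2}. No such examples exist for cycles of codimension two, whose real and integral least filling masses agree, see \cite{F74,HP}. Thus the Plateau problem gives no reason to expect a failure for curves in $\bR^3$.

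We answer the question for all $d$ and $n$. In codimension one the answer is positive, with no additional hypothesis. In fact, every minimizer of \eqref{eq1} is an average of integral minimizers. We use no triangulations, and we make no claim about the triangulation conjecture itself. The proof rounds the multiplicity of $S$ after a uniformly distributed shift. This device is classical: it is the coarea argument behind \cite{F74,HP,CE}, and it is familiar in linear programming. The point here is that it survives across a rectifiable set carrying prescribed integer jumps, even if these jumps do not come from any function.

For $1\le d\le n-2$ the answer is negative. For every integer $q\ge2$ we construct a smooth closed connected submanifold $T$ such that none of the currents $T,2T,\dots,(q-1)T$ has an integral minimizer. The basic example is a torus knot together with its oppositely oriented core. For $q=2$ the two curves are the edge and the central circle of a M\"obius band, so this is a Euclidean counterpart of the obstruction in \cite{DHK}. The difficulty is that competitors are not confined to the band.

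The paper proceeds as follows. Section \ref{sprel} fixes the notation. In Section \ref{sen} we write the problem of codimension one in terms of a scalar function and prove a rounding inequality. Its consequences are drawn in Section \ref{smin}, see Theorem \ref{main1}. Section \ref{szero} recalls the classical case of points, which also shows how we obtain lower bounds. The counterexamples are built in Section \ref{sex}, which ends with the classification, Theorem \ref{class}.

\section{Preliminaries}\label{sprel}

\paragraph{Notation for currents (cf.\ \cite{F}).}
All currents have compact support. If $X$ has finite mass, then $\|X\|$ is its mass measure. The word \emph{rectifiable} always includes integer multiplicity. A current is \emph{integral} if it is rectifiable together with its boundary. An \emph{integral flat chain} is a current $Y+\partial Z$ with $Y$ and $Z$ rectifiable. For compactly supported $u\in L^1(\bR^n)$ we write $\cur u$ for the $n$-current with multiplicity $u$.

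A \emph{decomposition} of $T$ is a pair $(X,S)$ of currents of finite mass with $T=X+\partial S$. Its \emph{cost} is $\M(X)+\lambda\M(S)$. It is \emph{optimal} if it attains \eqref{eq1}, and \emph{integral} if $X$ and $S$ are rectifiable. If $T$ is an integral current, then both members of an integral decomposition are integral currents, because $\partial S=T-X$ and $\partial X=\partial T$. We denote by $\F^\bZ_\lambda(T)$ the infimum of the cost over integral decompositions. Thus $\F_\lambda\le\F_\lambda^\bZ$, and $\F_\lambda(kT)=k\F_\lambda(T)$ for $k>0$.

Every integral flat chain $T$ has an optimal decomposition. Indeed, we may push a minimizing sequence forward by a smooth $1$-Lipschitz map which has bounded range and equals the identity near $\spt T$. Weak compactness and lower semicontinuity of the mass then give a minimizer.

We use two structure theorems from \cite[4.2.16 and 4.2.25]{F}. First, a rectifiable current whose boundary has finite mass is integral. Second, a rectifiable $1$-current $X$ with $\partial X=0$ is a countable sum of oriented simple closed Lipschitz curves,
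\begin{equation}\label{loops}
 X=\sum_iX_i,\qquad \|X\|=\sum_i\|X_i\|.
\end{equation}

\paragraph{Notation for $BV$ functions (cf.\ \cite{AFP}).}
Let $w\in BV(\bR^n)$. The coarea formula \cite[Theorem 3.40]{AFP} says that for every Borel set $B$,
\begin{equation}\label{coarea}
 |Dw|(B)=\int_\bR|D\chi_{\{w\ge s\}}|(B)\,ds.
\end{equation}
Let $\Gamma$ be a countably $\cH^{n-1}$-rectifiable Borel set, oriented by a unit normal $\nu$. By \cite[Theorem 3.77]{AFP}, at $\cH^{n-1}$-a.e.\ point of $\Gamma$ the function $w$ has traces $w^\pm\in\bR$. They are its limits in mean on the two half-balls determined by $\nu$, and
\begin{equation}\label{trace}
 Dw\llcorner\Gamma=(w^+-w^-)\,\nu\,\cH^{n-1}\llcorner\Gamma .
\end{equation}

The Hodge star identifies $(n-1)$-currents of finite mass with $\bR^n$-valued measures, and the mass with the total variation. We choose the sign so that $\partial\cur w$ corresponds to $Dw$. A rectifiable $(n-1)$-current corresponds to a measure
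\begin{equation}\label{tau}
 \tau=m\,\nu\,\cH^{n-1}\llcorner\Gamma ,
\end{equation}
where $\Gamma$ and $\nu$ are as above, $\cH^{n-1}(\Gamma)<\infty$, and $m$ is integrable and integer valued.

\section{The energy in codimension one and its rounding}\label{sen}

In this section $T$ is an integral flat chain of dimension $n-1$ in $\bR^n$. We write
\[
 T=Y+\partial\cur v,
\]
where $v$ is integrable and integer valued, and $Y$ corresponds to the measure $\tau$ in \eqref{tau}. If $T$ is an integral current, then we may take $v=0$. For compactly supported $u\in L^1(\bR^n)$ we set
\[
 E(u)=\M(T-\partial\cur u)+\lambda\int_{\bR^n}|u|\,dx\in[0,\infty].
\]
This functional is convex and lower semicontinuous in $L^1$.

\begin{lem}\label{lemE}
The decompositions of $T$ are exactly the pairs $(T-\partial\cur u,\cur u)$ with $E(u)<\infty$. For such $u$ the function $w=u-v$ belongs to $BV(\bR^n)$ and
\begin{equation}\label{E}
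 E(u)=|Dw|(\bR^n\setminus\Gamma)+\int_\Gamma|m+w^--w^+|\,d\cH^{n-1}+\lambda\int_{\bR^n}|u|\,dx.
\end{equation}
The decomposition is integral if and only if $u$ is integer valued a.e.
\end{lem}

\begin{proof}
Let $(X,S)$ be a decomposition. The $n$-current $S-\cur v$ is given by a finite signed measure. Its boundary $Y-X$ has finite mass, so the distributional gradient of this measure is a finite measure too. Its mollifications are therefore bounded in $BV(\bR^n)$, and by compactness $S-\cur v=\cur w$ with $w\in BV(\bR^n)$. The converse is clear. The current $X$ corresponds to $\tau-Dw$, hence \eqref{E} follows from \eqref{trace}.

If $u$ is integer valued, then $\cur u$ and $\cur w$ are rectifiable. Since $\partial\cur w$ has finite mass, it is rectifiable, and so is $X=Y-\partial\cur w$. Conversely, $\cur u$ is rectifiable only if $u$ is integer valued.
\end{proof}

We denote the integer part by $\fl{\cdot}$. For every real $a$ we have $\int_0^1\fl{a+t}\,dt=a$. The integer part is monotone, so this gives
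\begin{equation}\label{scalar}
 \int_0^1\bigl|\fl{a+t}-\fl{b+t}\bigr|\,dt=|a-b|\qquad\text{for all }a,b\in\bR.
\end{equation}
For $t\in[0,1)$ we define
\[
 u_t=\fl{u+t}.
\]
This function vanishes wherever $u$ does, and $|u_t|\le|u|+1$. By dominated convergence, $t\mapsto u_t$ is right-continuous with values in $L^1$. In particular, $t\mapsto E(u_t)$ is a Borel function.

\begin{prop}[Rounding inequality]\label{round}
If $E(u)<\infty$, then
\[
 \int_0^1E(u_t)\,dt\le E(u).
\]
\end{prop}

\begin{proof}
Let $w=u-v$. Since $v$ is integer valued, $u_t-v=\fl{w+t}=:w_t$. We have
\[
 w_t=\sum_{k\ge1}\chi_{\{w\ge k-t\}}-\sum_{k\le0}\chi_{\{w<k-t\}},
\]
with convergence in $L^1$. By \eqref{coarea}, for every Borel set $B$,
\[
 \int_0^1\sum_{k\in\bZ}|D\chi_{\{w\ge k-t\}}|(B)\,dt=|Dw|(B).
\]
The choice $B=\bR^n$ shows that for a.e.\ $t$ the series for $w_t$ converges in $BV(\bR^n)$. The choice $B=\bR^n\setminus\Gamma$ then yields
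\begin{equation}\label{r1}
 \int_0^1|Dw_t|(\bR^n\setminus\Gamma)\,dt\le|Dw|(\bR^n\setminus\Gamma).
\end{equation}

We turn to the traces. By Fubini's theorem, for a.e.\ $t$ we have $w^\pm(x)+t\notin\bZ$ at $\cH^{n-1}$-a.e.\ $x\in\Gamma$. At such a point the function $a\mapsto\fl{a+t}$ is constant near $w^\pm(x)$. Hence $w_t=\fl{w^\pm(x)+t}$ on a set of density one in the corresponding half-balls. It follows that for a.e.\ $t$,
\[
 w_t^\pm=\fl{w^\pm+t}\qquad\cH^{n-1}\text{-a.e.\ on }\Gamma .
\]
Since $m$ is an integer, $m+w_t^-=\fl{m+w^-+t}$. Thus \eqref{scalar}, with $a=m+w^-$ and $b=w^+$, gives
\begin{equation}\label{r2}
 \int_0^1\!\int_\Gamma|m+w_t^--w_t^+|\,d\cH^{n-1}dt=\int_\Gamma|m+w^--w^+|\,d\cH^{n-1}.
\end{equation}
Finally, \eqref{scalar} with $b=0$ gives $\int_0^1\|u_t\|_{L^1}\,dt=\|u\|_{L^1}$. We combine this with \eqref{r1}, \eqref{r2} and \eqref{E} to conclude.
\end{proof}

\section{Integral minimizers in codimension one}\label{smin}

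\begin{thm}[Integrality]\label{main1}
Let $n\ge1$ and $\lambda>0$. Let $T$ be an integral current of dimension $n-1$ in $\bR^n$, or more generally an integral flat chain of this dimension. Then:

(a) $T$ has an optimal decomposition which is integral. In particular, $\F_\lambda(T)=\F_\lambda^\bZ(T)$.

(b) If $S=\cur u$ gives an optimal decomposition, then $S_t=\cur{\fl{u+t}}$ gives an optimal integral decomposition for every $t\in[0,1)$, and $S=\int_0^1S_t\,dt$.

(c) Every extreme point of the convex set of optimal decompositions is integral.
\end{thm}

\begin{proof}
By Lemma \ref{lemE}, optimal decompositions correspond to minimizers of $E$. Let $u$ be a minimizer. Then $E(u_t)\ge E(u)$ for all $t$, and Proposition \ref{round} forces equality for a.e.\ $t$. Any $t\in[0,1)$ is a limit from the right of such values. Right-continuity of $t\mapsto u_t$ and lower semicontinuity of $E$ show that $u_t$ is a minimizer for every $t$. The functions $u_t$ are integer valued and their average is $u$. This proves (b). Since a minimizer exists, (a) follows.

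For (c), we set
\[
 u'=2\int_0^{1/2}u_t\,dt,\qquad u''=2\int_{1/2}^1u_t\,dt.
\]
Both functions are minimizers, because $E$ is convex and lower semicontinuous. Moreover, $u=(u'+u'')/2$ and $u''-u'=2\operatorname{dist}(u,\bZ)$ pointwise. Hence $u$ can be extreme only if it is integer valued a.e.
\end{proof}

\begin{remark}
Part (b) solves the integral problem in terms of the convex one: we take any real minimizer and round its multiplicity down. In particular, if the optimal decomposition is unique, then it is integral.
\end{remark}

\section{The zero-dimensional problem}\label{szero}

The case $d=0$ is a classical network flow problem. We include it for the sake of the classification.

\begin{prop}\label{zero}
Every integral $0$-current in $\bR^n$ has an optimal decomposition which is integral.
\end{prop}

\begin{proof}
Let $T=\sum_{i=1}^Nm_i\delta_{x_i}$ with $m_i\in\bZ$. We consider the complete directed graph on the points $x_i$ and one additional vertex $*$. An edge between $x_i$ and $x_j$ costs $\lambda|x_i-x_j|$, and an edge between $*$ and $x_i$ costs $1$. We look for a nonnegative flow of least cost with net inflow $m_i$ at each $x_i$. The constraint matrix is totally unimodular, so the least cost $V$ is attained by an integer flow, see \cite[Chapter 19]{Sch}. The edges at $*$ define $X$, and the segments corresponding to the other edges define $S$. This is an integral decomposition of cost at most $V$.

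By linear programming duality there are numbers $\varphi_i$ with $|\varphi_i|\le1$, $|\varphi_i-\varphi_j|\le\lambda|x_i-x_j|$ and $\sum_im_i\varphi_i=V$. We extend them to a $\lambda$-Lipschitz function $\varphi:\bR^n\to[-1,1]$. Testing an arbitrary decomposition with mollifications of $\varphi$, we find $V=T(\varphi)\le\M(X)+\lambda\M(S)$.
\end{proof}

\section{Fractional multiplicities in higher codimension}\label{sex}

If $T'$ is the image of a $d$-current $T$ under $x\mapsto\lambda x$, then $\F_1(T')=\lambda^d\F_\lambda(T)$, and the same holds for $\F^\bZ$. We may therefore take $\lambda=1$, and we drop this index.

The example consists of $q$ nearly parallel strands around an oppositely oriented core. In each cross-section it is profitable to cancel the core against any one of the strands. The strands are permuted cyclically after one turn, so no consistent choice is possible. A real competitor avoids the choice by using the fraction $1/q$ of every strand. We show that an integral competitor always pays more.

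\subsection{A torus link}

We fix an integer $q\ge2$. Let $p$ be a large integer coprime to $q$, and let $R=p^4$. In this subsection $C$ denotes constants depending only on $q$. We use the coordinates
\[
 x=(\rho\cos\theta,\rho\sin\theta,y_2),\qquad\rho=R+y_1>0,\qquad y=(y_1,y_2),
\]
in which the Euclidean metric is $|dy|^2+\rho^2d\theta^2$. For $j\in\bZ/q\bZ$ we put
\[
 \psi_j(\theta)=\frac pq(\theta+2\pi j),\qquad
 a_j(\theta)=(a_{j,1},a_{j,2})=\tfrac12(\cos\psi_j,\sin\psi_j).
\]
Then
\begin{equation}\label{perm}
 a_j(\theta+2\pi)=a_{j+1}(\theta),\qquad|a_i(\theta)-a_j(\theta)|\ge8\kappa\quad\text{for }i\ne j,
\end{equation}
where $\kappa=\frac18\sin(\pi/q)$. Let $Q$ be the closed curve $y=a_0(\theta)$, $0\le\theta\le2\pi q$, and let $K$ be the circle $y=0$. We orient both by increasing $\theta$ and set
\[
 T=Q-K.
\]
We also need the tubes
\[
 W=\{|y|<2\},\qquad U_s=\{\min_j|y-a_j(\theta)|<s\}\quad\text{for }0<s\le2\kappa .
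\]

We begin with the fractional competitor.

\begin{lem}\label{upper}
We have $\F(T)\le(2q-1)\pi R+Cp^{-2}$.
\end{lem}

\begin{proof}
Let $B$ be the current given by the ruled surface $y=sa_0(\theta)$, where $0\le s\le1$ and $0\le\theta\le2\pi q$. We orient it so that $\partial B=Q-qK$. Then
\[
 T=\Bigl(1-\frac1q\Bigr)Q+\partial\Bigl(\frac1qB\Bigr).
\]
The function $a_{0,1}$ has mean zero. Hence, for each $s$, the curve $y=sa_0(\theta)$ has length
\[
 \int_0^{2\pi q}\sqrt{(R+sa_{0,1})^2+\Bigl(\frac{sp}{2q}\Bigr)^2}\,d\theta\le2\pi qR+C\frac{p^2}R .
\]
The rulings have length $1/2$. Thus $\M(Q)\le2\pi qR+Cp^{-2}$ and $\M(B)\le\pi qR+Cp^{-2}$, and the claim follows.
\end{proof}

Next we construct an approximate calibration. The total cost has order $R$, so we cannot afford relative errors of order $1/R$. The curvature of the core produces errors of just this size. They oscillate along the strands, and we remove them by adding an exact form.

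\begin{lem}\label{cal}
For large $p$ there is a Lipschitz $1$-form $\omega$ with compact support in $W$ such that:

(a) $|\omega|\le1$ everywhere, and $|\omega|\le1-\kappa/2$ outside $U_\kappa$;

(b) $|d\omega|\le1+CR^{-2}$ a.e.;

(c) $T(\omega)=(2q-1)\pi R$.
\end{lem}

\begin{proof}
In $W$ we set $r_j=|y-a_j(\theta)|$ and
\[
 \Phi_j=R+\frac{a_{j,1}}4-r_j\Bigl(R+\frac{y_1+a_{j,1}}2\Bigr),\qquad
 \Phi=\max\{0,\Phi_0,\dots,\Phi_{q-1}\}.
\]
We have $|\Phi_j-R(1-r_j)|\le C$. Consequently, for large $p$ the function $\Phi$ vanishes where $|y|\ge7/4$, and we extend it by zero. By \eqref{perm} it is $2\pi$-periodic in $\theta$, and $\Phi=\Phi_j$ where $r_j<\kappa$.

We fix a smooth function $\eta$ with $\eta=1$ on $[0,\kappa]$ and $\eta=0$ on $[2\kappa,\infty)$. We define
\[
 g=\frac{3q}{8p}\sum_j\eta(r_j)\sin\psi_j,\qquad\omega=\Phi\,d\theta+dg.
\]
The function $g$ is smooth, $2\pi$-periodic in $\theta$, and supported in the closure of $U_{2\kappa}$.

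(a) Where $r_j<\kappa$ we have $dg=\frac34a_{j,1}\,d\theta$, so that
\[
 \omega=\Bigl[R+a_{j,1}-r_j\Bigl(R+\frac{y_1+a_{j,1}}2\Bigr)\Bigr]d\theta .
\]
The bracket is positive and at most $\rho+r_j-r_j(R-1)\le\rho$. Since $|d\theta|=1/\rho$, we get $|\omega|\le1$ in $U_\kappa$. In $W\setminus U_\kappa$ we have $0\le\Phi/\rho\le1-\kappa+C/R$. Moreover, $|\nabla_yg|\le C/p$ and $|\partial_\theta g|\le C$, hence $|dg|\le C/p$. This proves (a) for large $p$.

(b) We have $d\omega=d_y\Phi\wedge d\theta$, so $|d\omega|=|\nabla_y\Phi|/\rho$. For $r_j>0$ let $e=(y-a_j)/r_j$. Then
\[
 -\nabla_y\Phi_j=\Bigl(R+\frac{y_1+a_{j,1}}2\Bigr)e+\frac{r_j}2\,(1,0).
\]
The component of this vector along $e$ equals
\[
 R+\frac{y_1+a_{j,1}}2+\frac{y_1-a_{j,1}}2=\rho .
\]
The orthogonal component has length at most $r_j/2\le5/4$. Thus $|\nabla_y\Phi|^2\le\rho^2+2$ a.e.\ in $W$, which gives (b).

(c) Since $\partial T=0$, we have $T(dg)=0$. Along $Q$ we have $\Phi=R+a_{0,1}/4$. Along $K$ every $r_j$ equals $1/2$, so every $\Phi_j$ equals $R/2$. Therefore $T(\omega)=2\pi qR-\pi R$.
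\end{proof}

Together, the two lemmas confine every nearly optimal $X$ to a thin tube around $Q$. Inside this tube, winding numbers are multiples of $q$.

\begin{prop}\label{link}
If $p$ is large enough, then
\[
 \F^\bZ(kT)\ge\F(kT)+p^{-2}\qquad\text{for }k=1,\dots,q-1.
\]
\end{prop}

\begin{proof}
Suppose that, for one such $k$, there is an integral decomposition $(X,S)$ of $kT$ of cost at most $\F(kT)+p^{-2}$. By Lemma \ref{upper},
\begin{equation}\label{near}
 \M(X)+\M(S)\le k(2q-1)\pi R+Cp^{-2}.
\end{equation}
We test $kT=X+\partial S$ with mollifications of $\omega$. They converge uniformly to $\omega$. Their differentials are eventually supported in $W$ and satisfy the bound of Lemma \ref{cal}(b) everywhere. In the limit we obtain
\[
 k(2q-1)\pi R\le\M(X)-\frac\kappa2\|X\|(\bR^3\setminus U_\kappa)+(1+CR^{-2})\|S\|(W).
\]
We compare this with \eqref{near}. Since $\M(S)\le CR$ and $R=p^4$, we arrive at
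\begin{equation}\label{small}
 \|X\|(\bR^3\setminus U_\kappa)+\|S\|(\bR^3\setminus W)\le Cp^{-2}.
\end{equation}

We have $\partial X=0$, so we may split $X$ into closed curves $X_i$ as in \eqref{loops}. The function $\min_jr_j$ is locally $2$-Lipschitz in $W$, because $|a_j'|/\rho\le Cp/R$. A curve which meets both $U_\kappa$ and the complement of $U_{2\kappa}$ therefore has length at least $\kappa/2$ outside $U_\kappa$. For large $p$ this is excluded by \eqref{small}. Thus $X=X'+X''$, where $X'$ is the sum of the curves contained in $U_{2\kappa}$, and $X''$ is a sum of curves disjoint from $U_\kappa$. By \eqref{loops} and \eqref{small}, $\M(X'')\le Cp^{-2}$.

Let $X_i$ be one of the curves in $U_{2\kappa}$, and let us lift $\theta$ continuously along it. By \eqref{perm}, the index $j$ with $|y-a_j(\theta)|<2\kappa$ is unique, so it stays constant along the lift. When the curve closes, $\theta$ has changed by $2\pi l$ for some $l\in\bZ$. Since $a_j(\theta+2\pi l)=a_{j+l}(\theta)$, uniqueness of the index shows that $q$ divides $l$.

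We fix a smooth function $\zeta$ with $\zeta=1$ on $[0,2]$ and $\zeta=0$ on $[3,\infty)$, and we set $\alpha=\zeta(|y|)\,d\theta$. This is a smooth form with $|\alpha|+|d\alpha|\le C/R$, and $d\alpha=0$ in $W$. We have just shown that $X'(\alpha)\in2\pi q\bZ$. On the other hand,
\[
 2\pi k(q-1)=kT(\alpha)=X'(\alpha)+X''(\alpha)+S(d\alpha).
\]
By \eqref{small}, the last two terms are at most $Cp^{-2}/R$ in absolute value. For large $p$ it follows that $q$ divides $k(q-1)$. This is impossible for $1\le k\le q-1$.
\end{proof}

\subsection{Knots and higher dimensions}

\begin{thm}[Failure of integrality]\label{main2}
Let $1\le d\le n-2$, let $\lambda>0$ and let $q\ge2$ be an integer. There is a smooth, closed, connected, oriented, embedded $d$-dimensional submanifold $\Sigma$ of $\bR^n$ such that
\begin{equation}\label{gap}
 \F_\lambda(k\Sigma)<\F_\lambda^\bZ(k\Sigma)\qquad\text{for }k=1,\dots,q-1.
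\end{equation}
In particular, no optimal decomposition of any of these multiples is integral.
\end{thm}

\begin{proof}
As before, $\lambda=1$. The orthogonal projection of $\bR^n$ onto $\bR^{d+2}$ does not increase mass and preserves rectifiability. Hence both quantities in \eqref{gap} are unchanged by the inclusion $\bR^{d+2}\subset\bR^n$, and we may assume $n=d+2$.

\smallskip
\noindent1) Let $d=1$, and let $T$ be the link from Proposition \ref{link}. Let $B_\varepsilon$ be the part $0\le\theta\le\varepsilon$ of the ruled surface $B$ from Lemma \ref{upper}. Passing from $T$ to $T-\partial B_\varepsilon$ removes a short arc from each of the two components and joins their ends by two rulings. The result is a single embedded, piecewise smooth, closed curve. After rounding its four corners we obtain a smooth knot $\Sigma_1=T-\partial Z$, where $Z$ is an integral current whose mass is as small as we like. When $kT$ is replaced by $k\Sigma_1$, each of $\F$ and $\F^\bZ$ changes by at most $k\M(Z)$. Thus $\Sigma_1$ satisfies \eqref{gap} if $2q\M(Z)<p^{-2}$.

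\smallskip
\noindent2) Let $d\ge2$. We choose $r$ so that $\Sigma_1$ and one of its optimal decompositions are supported in $\{|x|<r\}\subset\bR^3$. For $L>2r$, let $\Sigma$ be the image of $\Sigma_1\times\bS^{d-1}$ under the map
\[
 (x,\sigma)\longmapsto\bigl((L+x_1)\sigma,x_2,x_3\bigr)\in\bR^d\times\bR^2 .
\]
This is a submanifold of the required kind. We rotate the optimal decomposition in the same way and find
\begin{equation}\label{up}
 \F(k\Sigma)\le(L+r)^{d-1}\,\cH^{d-1}(\bS^{d-1})\,\F(k\Sigma_1).
\end{equation}

For the lower bound we straighten the product and slice it. Let $h:\bR^3\to\bR^3$ be the $1$-Lipschitz map
\[
 h(x)=\begin{cases}x&\text{if }|x|\le r,\\ (2r-|x|)\,x/|x|&\text{if }r\le|x|\le2r,\\ 0&\text{if }|x|\ge2r.\end{cases}
\]
Let $\ell=L-2r$, and let $\Pi$ be the nearest point projection of $\bR^d$ onto the ball $\{|z|\le\ell\}$. We define
\[
 G(z,x_2,x_3)=\bigl(h(|z|-L,x_2,x_3),\,\Pi(z)\bigr)\in\bR^3\times\bR^d .
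\]
For $|z|\le\ell$ this map equals $(0,z)$. For $|z|>\ell$ its first component depends only on $(|z|,x_2,x_3)$ and its second component only on $z/|z|$. These two groups of directions are orthogonal, and both components are $1$-Lipschitz. Hence $G$ is $1$-Lipschitz. It carries $\Sigma$ onto $\Sigma_1\times\ell\bS^{d-1}$.

Let $(X,S)$ be an integral decomposition of $k\Sigma$. The image of $G$ lies in the union of the cylinder $N=\bR^3\times\ell\bS^{d-1}$ and a $d$-dimensional ball. The ball is $\cH^{d+1}$-null, so $G_\#S$ is supported in $N$. The same is then true of $G_\#X=kG_\#\Sigma-\partial G_\#S$.

We slice these currents by the projection $N\to\ell\bS^{d-1}$. Almost all slices of an integral current are integral, slicing commutes with the boundary up to sign, and for a $1$-Lipschitz map the integral of the masses of the slices does not exceed the mass, see \cite[4.3]{F}. Hence, with suitable orientations, almost every pair of slices is an integral decomposition of $k\Sigma_1$. Integrating over $\ell\bS^{d-1}$ and taking the infimum over $(X,S)$, we obtain
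\begin{equation}\label{low}
 \F^\bZ(k\Sigma)\ge(L-2r)^{d-1}\,\cH^{d-1}(\bS^{d-1})\,\F^\bZ(k\Sigma_1).
\end{equation}
For large $L$, inequalities \eqref{up} and \eqref{low} together with part 1) give \eqref{gap}.
\end{proof}

We can now give the complete answer.

\begin{thm}[Classification]\label{class}
Let $0\le d\le n$ and $\lambda>0$. The following statements are equivalent.

(a) Every integral $d$-current in $\bR^n$ has an optimal decomposition which is integral.

(b) There is an integer $k\ge1$ such that $\F_\lambda(k\Sigma)=\F^\bZ_\lambda(k\Sigma)$ for every smooth, closed, connected, oriented $d$-dimensional submanifold $\Sigma$ of $\bR^n$.

(c) $d\in\{0,n-1,n\}$.
\end{thm}

\begin{proof}
Statement (a) implies (b) with $k=1$. Theorem \ref{main2} with $q=k+1$ shows that (b) implies (c). Finally, (a) holds for $d=0$ by Proposition \ref{zero} and for $d=n-1$ by Theorem \ref{main1}. For $d=n$ the only decomposition is $(T,0)$.
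\end{proof}

\end{document}
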